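# Oscillations of modified combinants: their origin in unitarity and their allowed forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** We address two questions about the oscillating modified combinants of multiplicity distributions. (i) We show that the binomial factor, so far inserted by hand to produce the oscillations, follows from eikonal unitarization of multiple parton interactions. It has $K=1$, its probability is fixed by a cross section, and for the standard overlap profiles it is the only source of undamped oscillations. Its period and damping are obtained in closed form. (ii) We give a necessary and sufficient condition for a finite sum of oscillating modes to be the modified combinants, of ranks $j\ge1$, of a probability distribution. Modes that outlast the smooth background must have an integer amplitude and a fixed phase.

## 1. Introduction

In this work we show that the oscillations of modified combinants seen in $pp$ data arise in a standard production mechanism, and that their form is strongly restricted. We consider (i) the origin of these oscillations (Section 2) and (ii) the oscillatory patterns that a multiplicity distribution can have (Section 3).

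Let $P(N)$ be a distribution with $P(0)>0$, finite mean and generating function $G(z)=\sum_N P(N)z^N$. Its modified combinants $C_j$ [1,2], a rescaling of the combinants of [3], are defined by

$$
(N+1)P(N+1)=\sum_{j=0}^{N}c_jP(N-j),\qquad c_j=\langle N\rangle C_j,\qquad\text{i.e.}\qquad \frac{G'(z)}{G(z)}=\sum_{j\ge0}c_jz^j. \tag{1}
$$

Wilk and Włodarczyk [2] attributed their oscillations to a Compound Binomial Distribution (CBD), $G=[1-q+qg(z)]^K$, where $g$ describes the decay of one cluster. For Poisson clusters of mean $\lambda$ they found a period close to $2\lambda$. They left the underlying physical process as an open problem.

Good fits were later obtained with three Negative Binomial Distributions (NBD) [4], and with two CBDs with NBD clusters [5,6]. It was also found that damping turns into growth in wide rapidity windows [5], which remained unexplained. The combinants of a CBD were expressed through Stirling numbers and Bell polynomials in [7], but the period was only parameterized empirically. The branching model of [8] also takes the binomial as an input. Oscillations appear in event generators as well [9].

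Our starting point is standard. Suppose that $G$ is analytic for $|z|\le r$ and has no zero on $|z|=r$. Subtracting the poles of $G'/G$ and using Cauchy's estimate gives

$$
c_j=-\sum_{|z_l|<r}m_l\,z_l^{-j-1}+O(r^{-j}), \tag{2}
$$

where the $z_l$ are the zeros of $G$ and the $m_l$ their multiplicities. A pair of zeros $\rho^{-1}e^{\pm i\theta}$ therefore contributes the mode

$$
-2m\rho^{\,j+1}\cos[(j+1)\theta],\qquad \text{with period } T=2\pi/\theta. \tag{3}
$$

The mode is damped if $\rho<1$ and grows if $\rho>1$. The same reasoning explains oscillating cumulants in counting statistics [10]. Zeros of multiplicity generating functions are reviewed in [11].

## 2. Oscillations generated by multiple parton interactions

We use the eikonal picture [12,13]. It has been applied to multiplicity distributions many times, for example in [14] and, for oscillating cumulant moments, in [15]. At impact parameter $b$ the number $M$ of parton interactions is Poissonian with mean $n(b)$, where $n\ge0$ is bounded and integrable. Each interaction independently yields observed particles with generating function $g(z)$. Define the entire function

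$$
\Phi(s)=\int \mathrm d^2b\,\left[1-e^{-s\,n(b)}\right]. \tag{4}
$$

Events with $M\ge1$ have cross section $\Phi(1)$. The recorded sample also contains events with $M=0$, such as diffractive events that leave the window empty. Call their cross section $\sigma_0>0$ and put $\sigma=\Phi(1)+\sigma_0$. We assume that the region where $n>0$ has area greater than $\sigma$, which is automatic for a profile with a tail. The generating functions of $M$ and $N$ are then

$$
F(y)=\frac1\sigma\left\{\sigma_0+\int \mathrm d^2b\,\left[e^{n(b)(y-1)}-e^{-n(b)}\right]\right\}=1-\frac{\Phi(1-y)}{\sigma},\qquad G(z)=F[g(z)]. \tag{5}
$$

No binomial distribution has been assumed.

**Result 1.** *There is a unique $q\in(0,1)$ with $\Phi(1/q)=\sigma$, and*

$$
G(z)=[1-q+q\,g(z)]\;W[g(z)], \tag{6}
$$

*where $W$ generates a mixed Poisson distribution. If $n$ is a convex function of $b^2$, then $W(y)\neq0$ for $\operatorname{Re}y\le1$.*

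*Proof.* For $s\ge0$, $\Phi(s)$ increases continuously from $0$ to the area of the region $n>0$. Hence there is a unique $s_0>1$ with $\Phi(s_0)=\sigma$. Put $q=1/s_0$ and $s=1-y$. Then

$$
\sigma F(y)=\int \mathrm d^2b\,\left[e^{-sn}-e^{-s_0n}\right]=(s_0-s)\int \mathrm d^2b\int_0^{n(b)}\mathrm dx\;e^{-sx-s_0[n(b)-x]}.
$$

Since $s_0-s=s_0(1-q+qy)$, this is Eq. (6) with

$$
W(y)=\int_0^\infty e^{x(y-1)}u(x)\,\mathrm dx,\qquad u(x)=\frac{s_0}{\sigma}\int_{n(b)>x}\mathrm d^2b\;e^{-s_0[n(b)-x]}\ge0. \tag{7}
$$

Setting $y=1$ gives $\int u\,\mathrm dx=1$, so $W$ is mixed Poissonian.

Now let $n$ be convex in $b^2$. Being integrable, it decreases strictly wherever it is positive, from a value $\nu$ at $b\to0$. Its inverse $b^2(n)$ is also convex and decreasing. Thus $\mu(n)=-\pi\,\mathrm db^2/\mathrm dn$, continued by zero for $n\ge\nu$, is nonincreasing. It follows that

$$
u(x)=\frac{s_0}{\sigma}\int_0^\infty e^{-s_0t}\mu(x+t)\,\mathrm dt
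$$

is continuous and nonincreasing for $x>0$, and vanishes for $x\ge\nu$. So $\tau=-\mathrm du$ is a positive measure without atoms. Writing $u(x)=\int_x^\infty \mathrm d\tau$ in Eq. (7) and exchanging the integrals, we obtain

$$
\operatorname{Re}\,[sW(1-s)]=\int\left[1-e^{-a\operatorname{Re}s}\cos(a\operatorname{Im}s)\right]\mathrm d\tau(a). \tag{8}
$$

For $\operatorname{Re}s\ge0$ and $s\ne0$, the integrand is positive except at countably many $a$. The integral is therefore positive, and $W(1-s)\ne0$. Finally, $W(1)=1$. ∎

The first step is the algebra of the Wiener–Hopf factorization for a compound Poisson process with drift [16]. The second is Pólya's argument for transforms of monotone functions [17].

The convexity condition holds for Gaussian and double Gaussian overlaps, for $\exp[-(b/b_0)^\kappa]$ with $0<\kappa\le2$, and for the dipole overlap $(b/b_0)^3K_3(b/b_0)$. The proof also covers multichannel eikonals built from such profiles, because the functions $\mu$ add. Some condition of this kind is needed: for a uniform disc, $F$ vanishes at $y=1-s_0+2\pi il/\nu$ for every integer $l$.

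Equation (6) says that the multiplicity is distributed as the sum of two independent parts. The first is a CBD with $K=1$, whose cluster is one parton interaction. By Eq. (1), the $c_j$ of the two parts add.

For a convex profile the second factor has no zero in $|z|\le1$, since $|g(z)|\le1$ there. If $g$ converges beyond the unit circle, Eq. (2) shows that the combinants of this factor decay exponentially. **Every undamped or growing oscillation then comes from the binomial factor, whatever the cluster distribution.** Such an oscillation requires $(1-q)/q\le1$, that is $\sigma\le\Phi(2)$, or

$$
\sigma_0\le\int \mathrm d^2b\;e^{-n(b)}\left[1-e^{-n(b)}\right]. \tag{9}
$$

We next solve the binomial factor. Multiplying its $c_j$ by $K$ also solves the CBD of [2,7]. Put $L=\ln[(1-q)/q]$.

For Poisson clusters, $g=e^{\lambda(z-1)}$, the factor is an entire function of order one. Its zeros are simple and lie at

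$$
z_l=1+\frac{L+i\pi(2l+1)}{\lambda},\qquad l\in\mathbb Z. \tag{10}
$$

Hadamard's product formula shows that it contributes exactly $-\sum_l z_l^{-j-1}$ to $c_j$ for every $j\ge1$. The nearest pair of zeros, $z_0$ and $\bar z_0$, gives the mode (3) with $m=1$ and

$$
T=\frac{2\pi}{\arg(\lambda+L+i\pi)},\qquad \rho=\frac{\lambda}{\sqrt{(\lambda+L)^2+\pi^2}}. \tag{11}
$$

This mode grows if and only if

$$
q>\frac12\qquad\text{and}\qquad\lambda>\frac{L^2+\pi^2}{2|L|}. \tag{12}
$$

The rule $T\simeq2\lambda$ of [2] is the large-$\lambda$ limit of Eq. (11). For the three examples considered there, $\lambda=10$ and $q=0.54,\ 0.62,\ 0.66$, we get $\rho=0.968,\ 0.998,\ 1.015$. Equation (11) also replaces the empirical relation $T=2.4-1.73\ln Y$ of [7], in which $(1-Y)/Y=e^{\lambda+L}$. At $Y=e^{-5}$ the exact period is $11.19$ and the empirical one is $11.05$.

For NBD clusters, $g=[(1-p)/(1-pz)]^k$, put $v=(1-p)e^{-L/k}$. The zeros satisfy $1-pz=v\,e^{\pm i\pi(2l+1)/k}$. In the disc of convergence $|pz|<1$ we have $|\arg(1-pz)|<\pi/2$. This disc therefore contains zeros if and only if $k>2$ and $v<2\cos(\pi/k)$, and the nearest pair has $l=0$. The law of sines in the triangle with vertices $0$, $1$, $pz$ gives

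$$
v=\frac{\sin\theta}{\sin(\theta+\pi/k)},\qquad \rho=p\,\frac{\sin(\theta+\pi/k)}{\sin(\pi/k)}. \tag{13}
$$

The factor $W[g(z)]$ can have damped modes of its own. For Poisson clusters these are separated from the binomial mode even when that mode is damped.

**Result 2.** *Let $n$ be convex in $b^2$, let the clusters be Poissonian, and let $-2\lambda\le L\le0$. Then $z_0$ and $\bar z_0$ are simple zeros of $G$. Every other zero with $|z|\le|z_0|$ gives a damped mode of period greater than $4\lambda$.*

*Proof.* We have $g(z_0)=-e^L<0$, so $W[g(z_0)]\neq0$ and the zeros are simple. The other zeros in Eq. (10) have larger modulus.

By Result 1, a zero of $W[g(z)]$ satisfies $\operatorname{Re}e^{\lambda(z-1)}>1$. Hence $\operatorname{Re}z>1$, so the mode is damped, and $\cos(\lambda\operatorname{Im}z)>0$. If $|\operatorname{Im}z|<\pi/(2\lambda)$, then $|\arg z|<\pi/(2\lambda)$ and the period exceeds $4\lambda$. Otherwise $|\operatorname{Im}z|>3\pi/(2\lambda)$, and

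$$
|z|^2>1+\frac{9\pi^2}{4\lambda^2}>1+\frac{\pi^2}{\lambda^2}\ge|z_0|^2. \qquad ∎
$$

These formulas have two testable consequences.

The first concerns the rapidity window. Suppose that the smaller of two windows accepts each particle of the larger one independently. If the mean multiplicity changes by a factor $\alpha$, then $G(z)$ becomes $G(1-\alpha+\alpha z)$, and a zero $z_0$ moves to

$$
z_0(\alpha)=1+\frac{z_0-1}{\alpha}. \tag{14}
$$

For a nonreal zero the period increases strictly with $\alpha$. If $\operatorname{Re}z_0<1$, the condition $|z_0(\alpha)|=1$ shows that damping turns into growth at

$$
\alpha_c=\frac{|1-z_0|^2}{2\,(1-\operatorname{Re}z_0)}. \tag{15}
$$

As an illustration, the fit of [2] to the CMS data for $|\eta|<2$ corresponds to $z_0=1/(0.89-0.37i)=0.958+0.398i$. This gives $\alpha_c\simeq1.9$. Taking $\alpha$ proportional to the width of the window, we find:

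| Window | $\alpha$ | $T$ | $\rho$ | ALICE data, as described in [5] |
|---|---|---|---|---|
| $-2<\eta<2$ | 1 | 16 (input) | 0.964 (input) | damped |
| $-3<\eta<3$ | 1.5 | 24 | 0.992 | almost constant |
| $-3.4<\eta<5$ | 2.1 | 33 | 1.002 | growing |

The three regimes come out in the observed order, with no further parameter. The numbers are only indicative: the input is a rough fit, and the growth in the last row is much weaker than that reported in [5].

The second consequence concerns the trigger. Reducing $\sigma_0$ raises $q$ and lowers $L$. By Eq. (11) this shortens the period and, as long as $L>-\lambda$, increases $\rho$. The combination $\sin\theta/\rho=\pi/\lambda$ stays fixed.

All three generators studied in [9] show a shorter period and a larger $\rho$ for non-single-diffractive events than for inelastic events. From the values quoted there, $\sin\theta/\rho$ changes from $0.27$ to $0.31$ for PYTHIA and from $0.66$ to $0.71$ for UrQMD. For EPOS it changes from $0.23$ to $0.85$, so this invariance fails there.

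## 3. Oscillations allowed in multiplicity distributions

We now drop the model and ask which formulas for $c_j$ can describe a probability distribution. Adding independent Poisson emission increases $c_0$ and changes no other $c_j$. We therefore call a real sequence $(c_j)_{j\ge1}$ *admissible* if, for some $c_0$, it satisfies Eq. (1) for a distribution with $P(0)>0$ and finite mean. Every larger $c_0$ then works as well.

Nonnegative combinants correspond to compound Poisson distributions. Signed ones correspond to the quasi-Lévy measures of probability theory, where it is known that not every signed measure occurs [18].

Consider a finite number of modes on a smooth background,

$$
c_j=k\,d^{\,j+1}+\sum_l A_l\,w_l^{\,j+1}+R_j,\qquad R_j=O(j^{-\varepsilon}d^{\,j}). \tag{16}
$$

Here $k\ne0$ is real, $d>0$, $\varepsilon>0$, and the real remainder $R_j$ is otherwise arbitrary. The $w_l$ are distinct, none is a positive real number, and $|w_l|\ge d$. The amplitudes $A_l$ are nonzero, and the set of pairs $(w_l,A_l)$ is invariant under complex conjugation.

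Every real finite sum of exponentials with a positive mode has this form: take $d$ to be the largest positive mode and include the modes of smaller modulus in $R_j$.

**Result 3.** *The sequence (16) is admissible if and only if*

*(a) $k>0$ and $d<1$;*

*(b) $-A_l$ is a positive integer whenever $|w_l|>d$;*

*(c) $\operatorname{Re}A_l\le k$ whenever $|w_l|=d$.*

*A real finite sum $c_j=\sum_lA_lw_l^{j+1}$ with no positive mode is admissible if and only if every $-A_l$ is a positive integer.*

*Proof.* Integrating Eq. (1) gives $G(z)/P(0)=e^{\Lambda z}H(z)$, where the real number $\Lambda$ encodes the choice of $c_0$ and

$$
H(z)=e^{h(z)}(1-dz)^{-k}\prod_l(1-w_lz)^{-A_l},\qquad h(z)=\sum_{j\ge1}\frac{R_j\,z^{j+1}}{j+1}. \tag{17}
$$

The function $h$ is analytic for $|z|<1/d$ and continuous for $|z|\le1/d$.

*Necessity.* Suppose that (b) fails, and let $w$ be a violating mode of largest modulus. The series for $G$ then has radius of convergence $1/|w|$, but $G$ is regular at the positive point $1/|w|$. This contradicts Pringsheim's theorem, by which a series with nonnegative coefficients is singular at the positive end of its interval of convergence [19].

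Thus (b) holds and the series converges for $|z|<1/d$. On $[0,1/d)$ the function $G$ is positive and nondecreasing, and near the endpoint it behaves as a positive multiple of $(1-dz)^{-k}$. Hence $k>0$. Then $G$ diverges at $1/d$, and $G(1)=1$ forces $d<1$.

For $|w_l|=d$, let $t\to1^-$ in the inequality $|G(t/w_l)|\le G(t/d)$. The two sides have orders $(1-t)^{-\operatorname{Re}A_l}$ and $(1-t)^{-k}$, which gives (c).

*Sufficiency.* We first make all high coefficients of $e^{\Lambda z}H$ positive, and then treat the remaining ones.

Put $\zeta_l=w_l/d$ and write $e^{\Lambda z/d}H(z/d)=E(z)D(z)$, where

$$
D(z)=(1-z)^{-k}\prod_{|\zeta_l|=1}(1-\zeta_lz)^{-A_l},\qquad E(z)=e^{\Lambda z/d+h(z/d)}\prod_{|\zeta_l|>1}(1-\zeta_lz)^{-A_l}.
$$

By (b), the product in $E$ is a polynomial. Darboux's theorem [19, Chapter VI] states that each singularity of $D$ contributes to its $N$th coefficient a term $\zeta_l^NN^{A_l-1}[\beta_l+O(1/N)]$ with constant $\beta_l$. By (c), therefore,

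$$
D_N=N^{k-1}\Big[\beta_0+{\sum_l}'\beta_l\,\zeta_l^NN^{\,i\operatorname{Im}A_l}+o(1)\Big],\qquad \beta_0=\frac{1}{\Gamma(k)}\prod_{|\zeta_l|=1}(1-\zeta_l)^{-A_l}>0.
$$

The primed sum runs over the modes with $|\zeta_l|=1$ and $\operatorname{Re}A_l=k$.

The coefficients of $h(z/d)$ are $O(m^{-1-\varepsilon})$. Sequences with this bound form a Banach algebra under convolution, so also $E_m=O(m^{-1-\varepsilon})$. In the sum $\sum_mE_mD_{N-m}$, the terms with $m>N/2$ contribute $O(N^{k-1-\varepsilon})$, because $k>0$. Dominated convergence applies to the other terms and gives

$$
\sum_mE_mD_{N-m}=N^{k-1}\Big[\beta_0E(1)+{\sum_l}'\beta_lE(1/\zeta_l)\,\zeta_l^NN^{\,i\operatorname{Im}A_l}+o(1)\Big]. \tag{18}
$$

Here $E(1)>0$, and the ratio $|E(1/\zeta_l)|/E(1)$ is a constant times $e^{-\Lambda(1-\operatorname{Re}\zeta_l)/d}$. Fix $\Lambda$ so large that the first term in the bracket exceeds twice the sum of the moduli of the primed terms. Then $f(z)=e^{\Lambda z}H(z)=\sum_Nf_Nz^N$ satisfies $f_Nd^{-N}\ge\eta N^{k-1}$ for all $N\ge N_0$, with some $\eta>0$.

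Next consider the partial sums $S_J(x)=\sum_{N\le J}f_Nx^N$ for $J\ge N_0$ and $x\ge0$. They are nondecreasing in $J$. For $x<1/d$ they tend to $f(x)$, which is positive by Eq. (17). For $x\ge1/d$ they tend to $+\infty$. Also, $S_{N_0}(x)>0$ for all $x$ beyond some $X$. By compactness of $[0,X]$, a single $S_J$ is positive on the whole half-line. Its leading coefficient is positive, so $S_J(x)\ge\eta'(1+x)^J$ for $x\ge0$, with some $\eta'>0$.

The last step is an exponential version of Pólya's positivity argument [20]. For $\Lambda'\ge1$ and $x=N/\Lambda'$, the coefficient of $z^N$ in $e^{\Lambda'z}S_J(z)$ is

$$
\frac{\Lambda'^{\,N}}{N!}\sum_{m=0}^{J}f_m\prod_{a=0}^{m-1}\Big(x-\frac{a}{\Lambda'}\Big). \tag{19}
$$

The sum differs from $S_J(x)$ by at most a constant times $(1+x)^J/\Lambda'$. For large $\Lambda'$ it is therefore positive for all $N$ simultaneously.

The series $e^{\Lambda'z}(f-S_J)$ has nonnegative coefficients too, and hence so does $e^{(\Lambda+\Lambda')z}H(z)$. Since $d<1$, this series converges beyond $z=1$. After normalization it defines the required distribution.

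If there is no positive mode, necessity follows from the same Pringsheim argument. For sufficiency, $H$ is then a real polynomial positive on $[0,\infty)$, and Eq. (19) applies directly. ∎

For modes that outlast the background, the necessity of (b) is the restriction already visible in Eq. (2). The converse shows that probability theory places no further restriction on them. Any finite set of periods $T\ge2$ and factors $\rho$ can occur, on any background $kd^{j+1}$ with $k>0$ and $0<d<1$.

Result 3 has direct consequences for the formulas in use. The CMS combinants were parameterized in [2] as

$$
c_j=\rho^{\,j}\sin(\phi+j\theta)+d^{\,j},\qquad \rho=0.964,\quad\theta=0.394,\quad\phi=5.36,\quad d=0.95.
$$

Here $\rho>d$ and $|A_l|=1/(2\rho)=0.52$, which violates (b). The correlation model of [9] gives $c_j=\tfrac12(w^{j+1}+\bar w^{j+1})$ with nonreal $w$, which violates the last statement of Result 3. Neither formula, continued to all ranks, belongs to a probability distribution, although either may serve as an approximation over a finite range.

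The simplest admissible replacement is

$$
c_j=k\,d^{\,j+1}-2\rho^{\,j+1}\cos[(j+1)\theta]\quad(j\ge1),\qquad G(z)\propto e^{\Lambda z}\,\frac{1-2\rho z\cos\theta+\rho^2z^2}{(1-dz)^k}, \tag{20}
$$

with $k>0$, $0<d<1$, $0<\theta<\pi$ and $\Lambda$ large enough. Its phase is not a free parameter. It equals $\phi=\theta+3\pi/2=5.11$, close to the value $5.36$ fitted in [2].

The amplitude of the leading mode measures the multiplicity of a zero. All zeros of a single CBD inside its disc of convergence have multiplicities divisible by $K$. With $K=3$, the value used in [5] for each component, a single CBD would give an amplitude of at least $6\rho=5.8$. Result 2 gives $2\rho=1.9$, while the parameterization of [2] has amplitude $1$. A weighted sum of CBDs need not have multiple zeros, so its amplitude does not measure the $K$ of its components.

## 4. Summary

The binomial structure proposed in [2] can be derived. In an eikonal model, selecting inelastic events and admitting a finite cross section of empty ones produces an exact binomial factor with $K=1$ and $\Phi(1/q)=\sigma$. For overlaps convex in $b^2$, this factor accounts for all undamped oscillations. Its period and damping are given by Eqs. (11) and (13). Under independent acceptance, widening the rapidity window turns damping into growth at the point given by Eq. (15).

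Independently of any model, Result 3 decides which finite sums of modes are modified combinants. A mode that outlasts the background has a free period and a free damping rate, but an integer amplitude and a fixed phase.

We have not fitted the measured $P(N)$, and the numerical comparisons above use only published parameters. We have shown that the eikonal mechanism produces such oscillations, not that it is the only one at work in the data. Result 3 also leaves open the smallest admissible $c_0$. A natural next step is to extract $z_0$ from one data set for several windows and triggers, and to test Eqs. (11) and (14) together with the amplitude in Eq. (20).
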